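\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\pol}{\operatorname{pol}}
\newcommand{\pind}{\operatorname{pol\,ind}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\q}{/\!\!/}
\newcommand{\N}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}

\begin{document}

\title{Polarizations and the Galois resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Losik, Michor and Popov proved that for a finite group $G$ the algebra of
$G$-invariants on $V^{\oplus n}$ is the normalization of the algebra
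generated by polarizations, and that the normalization morphism is
bijective. We read off integrality, injectivity and birationality from a
single polynomial. The argument applies to generalized polarizations on
affine varieties as well. We also give short proofs of their formulas for
the polarization index.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{}
Fix an algebraically closed field $k$ of characteristic $0$, a reductive
group $G$ over $k$, and a finite dimensional $G$-module $V$. For
$f\in k[V]^G$, expand $f(z_1v_1+\ldots+z_nv_n)$ as a polynomial in
$z_1,\ldots,z_n$. Its coefficients, the \emph{polarizations} of $f$, are
invariant functions of $(v_1,\ldots,v_n)$. As $f$ varies, they generate a
subalgebra
\[
\pol_nk[V]^G\subseteq k[V^{\oplus n}]^G .
\]
Equality holds for the permutation module of the symmetric group,
\cite{We}, and for the Weyl groups of type $\mathsf B$, \cite{Hu}, but
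fails for the Weyl group of type $\mathsf D_4$, \cite{Wa}.

The main theorem of Losik, Michor and Popov \cite{LMP} says that for every
finite $G$ this extension is integral and birational, and that the
corresponding morphism of varieties is bijective. Thus the larger algebra
is the normalization of the smaller one.

The proof in \cite{LMP} has three stages. Injectivity is obtained from the
irreducible components of a union of graphs. Birationality is deduced from
the theorem on injective dominant morphisms, and integrality from Hilbert's
nullcone criterion. The shortest proof known to us replaces the first stage
by the theorem of Draisma, Kemper and Wehlau that polarizations of
separating invariants of a finite group are separating,
\cite[Theorem~2.4]{DKW}. The other two stages remain, in the form of the
theorem that a graded separating subalgebra has the invariant algebra as
its normalization, \cite[2.3]{DK}; see \cite[Corollary~5.7]{Ka}.

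Here one polynomial replaces all three stages. Let $x_{ij}$ be the $i$th
coordinate of $v_j$, let $a_i$, $z_j$, $t$ be variables, and put
\[
u=\sum_{i,j}a_iz_jx_{ij},\qquad F(t)=\prod_{g\in G}(t-g\cdot u).
\]
Since $u$ is a linear form evaluated at $z_1v_1+\ldots+z_nv_n$, the
coefficients of $F$ are polarizations. Now:
\begin{itemize}
\item Specializing $a$ and $z$ in $F(u)=0$ gives a monic equation for each
$x_{ij}$. This is integrality.
\item If the polarizations agree at two points, then $F$ has the same roots
at both, so the points lie in one orbit. This is injectivity.
\item An automorphism of $k(V^{\oplus n})$ fixing the polarizations sends
$u$ to a root $g\cdot u$ of $F$, so it is $g$. By Galois theory, this is
birationality.
\end{itemize}
No use is made of the nullcone, the grading, the Nullstellensatz, the
separation of orbits by invariants, or the theorem on injective morphisms.

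The device is an old one. With independent variables in place of the
products $a_iz_j$, the polynomial $F$ is the Galois resolvent. Its
coefficients generate the invariant field (Weber) and the invariant algebra
(Noether); see \cite{No} for both. A one-parameter specialization of the
resolvent is used to separate orbits in \cite[Theorem~3.1]{Ke}, and our
second step is that argument. What we add is the observation that the
restriction of the resolvent to the rank one matrices $(a_iz_j)$ is built
from polarizations and still yields all three assertions.

Section~2 carries this out in the full generality of \cite{LMP}, that is,
for actions on affine varieties. In that setting the statement needs a
hypothesis which \cite{LMP} uses tacitly. It holds automatically for
classical polarizations, and we take it in its weakest possible form
(Remark~\ref{sharp}).

Section~3 is a supplement. The other results of \cite{LMP} compute the
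polarization index of ${\bf SL}_2$-modules and of semisimple Lie algebras;
for ${\bf SL}_2$ see also Kraft and Wallach \cite{KW}. We replace the
computation with binary forms in \cite{LMP} by one limit, and the case
analysis for Lie algebras by one explicit plane. No priority is claimed for
these two devices. Degenerating subspaces of the nullcone is a known
technique, cf.\ \cite{DKK}, and planes of nilpotent elements are studied in
depth in \cite{CM}.

\subsection{Notation}
We write $k[X]$ and $k(X)$ for the regular and the rational functions on an
irreducible affine variety $X$, and $X\q G$ for the affine variety with
algebra $k[X]^G$. The field of fractions of a domain $A$ is $\Frac A$. For
a graded algebra $A$, the ideal spanned by the homogeneous elements of
positive degree is $A_+$. Tensor products are over $k$, and angle brackets
denote linear span.

\section{\bf Generalized polarizations}

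\subsection{}
In this section $G$ is finite. Let $X$, $Y$, $Z$ be irreducible affine
varieties, let $G$ act on $X$ and $Y$ and trivially on $Z$, and let
\[
\varphi\colon Y\times Z\longrightarrow X
\]
be a $G$-equivariant morphism. For $y\in Y$, put
$\varphi_y:=\varphi(y,\cdot)\colon Z\to X$. Choose a basis $\{b_\lambda\}$
of $k[Z]$. The \emph{$\varphi$-polarizations} of $h\in k[X]$ are the
coefficients $p_\lambda\in k[Y]$ in
\[
\varphi^*(h)=\sum_\lambda p_\lambda b_\lambda .
\]
Since the $b_\lambda$ are linearly independent, the $p_\lambda$ have the
same linear span as the functions $y\mapsto h(\varphi(y,z))$, $z\in Z$. So
the choice of basis is immaterial. (In \cite{LMP} a torus acts on $Z$ with
an open orbit and the $b_\lambda$ are its eigenfunctions. We do not need
the torus.)

Let $A=\pol_\varphi k[X]^G$ and $B$ be the subalgebras of $k[Y]$ generated
by the $\varphi$-polarizations of all elements of $k[X]^G$ and of $k[X]$,
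respectively. Then $B$ is $G$-stable, $A\subseteq B^G$, and $B$ takes the
same values at $y$ and $y'$ if and only if $\varphi_y=\varphi_{y'}$. As
$\varphi^*$ is a homomorphism, it suffices in both definitions to polarize
a system of generators. Hence $A$ and $B$ are finitely generated. The
inclusion $A\subseteq k[Y]^G$ defines a morphism
\[
\nu\colon Y\q G\longrightarrow Y\q\varphi,\qquad
\mbox{where } k[Y\q\varphi]=A .
\]

\begin{example}[Classical setting]\label{classical}
Let $X=V$, $Y=V^{\oplus n}$, $Z={\bf A}^n$, and
$\varphi(v,z)=z_1v_1+\ldots+z_nv_n$. Then $A=\pol_nk[V]^G$. The
polarizations of the coordinate functions on $V$ are the $x_{ij}$, so
$B=k[Y]$.
\end{example}

\begin{lemma}\label{resolvent}
\begin{enumerate}
\item[\rm(i)] $B$ is integral over $A$.
\item[\rm(ii)] If $A$ takes the same values at $y,y'\in Y$, then
$\varphi_{y'}=\varphi_{g\cdot y}$ for some $g\in G$.
\item[\rm(iii)] $\Frac A=(\Frac B)^G$.
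\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_m$ generate $k[X]$, let $C:=k[Z][a_1,\ldots,a_m]$, and
put
\[
u:=\sum_i a_i\varphi^*(x_i)\in B\otimes C,\qquad
F(t):=\prod_{g\in G}(t-g\cdot u).
\]
We get $F$ by applying $\varphi^*$ to the polynomial
$\prod_g\bigl(t-\sum_ia_i\,g\cdot x_i\bigr)$, whose coefficients lie in
$k[X]^G$. Therefore
\[
F\in(A\otimes C)[t].
\]

(i) Evaluate the identity $F(u)=0$ at a point $z\in Z$ and at the $i$th
unit vector $a$. This gives a monic equation over $A$ for the function
$x_i(\varphi(\cdot,z))$, and such functions generate $B$.

(ii) Evaluating $F$ at $y$ and at $y'$ gives one and the same element of
$C[t]$. Hence $\prod_g\bigl(u(y')-u(g\cdot y)\bigr)=0$. Since $C$ is a
domain, $u(y')=u(g\cdot y)$ for some $g$, which means
$\varphi_{y'}=\varphi_{g\cdot y}$.

(iii) Put $K:=\Frac A$ and $E:=\Frac B$. The equations in (i) split into
linear factors over $B$, and their roots generate $E$. So $E/K$ is a finite
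Galois extension. Any $\sigma\in\Gal(E/K)$ acts on $E\otimes C$ and fixes
$F$, whence $\prod_g(\sigma u-g\cdot u)=0$. The ring $E\otimes C$ is a
domain because $k$ is algebraically closed (in the classical setting it is
a polynomial ring over $E$). So $\sigma u=g\cdot u$ for some $g$. The
coefficients of $u$ generate $B$, hence $\sigma=g$ on $E$. Thus
$\Gal(E/K)$ is the image of $G$, and $K=E^G$.
\end{proof}

\subsection{}
In the classical setting $B=k[Y]$, and Lemma~\ref{resolvent} is all that is
needed. In general we must pass from $B$ to $k[Y]$. For this we assume
that, for all $y,y'\in Y$,
\begin{equation}\label{faithful}
\varphi_y=\varphi_{y'}\quad\mbox{implies}\quad y'\in G\cdot y .
\end{equation}
We say that we are in the \emph{graded case} if $k[Y]$ has a $G$-stable
grading by nonnegative integers such that $k[Y]_0=k$ and $B$ is a graded
subalgebra. This covers the assumption of \cite{LMP} that $\varphi$ is
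equivariant for actions of ${\bf G}_m$ on $X$ and $Y$ that commute with $G$
and have only constant invariants.

The next lemma is trivial if $B=k[Y]$. Otherwise it is a standard use of
the Nullstellensatz. It cannot be avoided: when $G$ is trivial and $Z$ is a
point, it is equivalent to Theorem~\ref{main} itself.

\begin{lemma}\label{passage}
If \eqref{faithful} holds, then $k[Y]^G\subseteq\Frac B$, and in the graded
case $k[Y]$ is integral over $B$.
\end{lemma}

\begin{proof}
Let $f\in k[Y]^G$. By \eqref{faithful}, $f\otimes1-1\otimes f$ vanishes at
the common zeros in $Y\times Y$ of the functions $b\otimes1-1\otimes b$,
$b\in B$. So a power of it lies in the ideal that they generate. Hence two
homomorphisms from $k[Y]$ to a field which agree on $B$ also agree on $f$.
In particular, $f$ is fixed by all automorphisms of $\overline{k(Y)}$ over
$\Frac B$. In characteristic $0$ this gives $f\in\Frac B$.

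In the graded case, the point defined by $k[Y]_+$ is fixed by $G$, so by
\eqref{faithful} it is the only common zero of $B_+$. Hence
$k[Y]/B_+k[Y]$ is finite dimensional. By induction on the degree,
homogeneous lifts of a basis generate $k[Y]$ as a $B$-module.
\end{proof}

\begin{theorem}[\cite{LMP}]\label{main}
Let $G$ be finite and let \eqref{faithful} hold. Then
\begin{enumerate}
\item[\rm(i)] $\nu$ is injective;
\item[\rm(ii)] $k(Y)^G=\Frac A$.
\end{enumerate}
In the graded case, moreover,
\begin{enumerate}
\item[\rm(iii)] $\nu$ is finite and bijective;
\item[\rm(iv)] if $Y$ is normal, then $k[Y]^G$ is the integral closure of
$A$ in $k(Y)^G$; thus $\nu$ is the normalization of $Y\q\varphi$, and
$A=k[Y]^G$ if and only if $A$ is integrally closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $Y\to Y\q G$ is surjective, (i) follows from
Lemma~\ref{resolvent}(ii) and \eqref{faithful}. The two lemmas give
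$k[Y]^G\subseteq(\Frac B)^G=\Frac A$. As $k(Y)^G=\Frac k[Y]^G$ for finite
$G$, this is (ii). In the graded case they also show that $k[Y]$ is
integral over $A$. So $\nu$ is finite and surjective, which with (i) gives
(iii). If $Y$ is normal, an element of $k(Y)^G$ that is integral over $A$
lies in $k[Y]$, hence in $k[Y]^G$. This gives (iv).
\end{proof}

\begin{corollary}\label{cor}
For every finite group $G$, every $G$-module $V$ and every $n$, the algebra
$k[V^{\oplus n}]^G$ is the integral closure of $\pol_nk[V]^G$ in its field
of fractions, and $\nu$ is finite and bijective. The two algebras coincide
if and only if $\pol_nk[V]^G$ is integrally closed.
\end{corollary}

\begin{proof}
In Example~\ref{classical}, $Y$ is normal and $B=k[Y]$, so
\eqref{faithful} holds and we are in the graded case.
\end{proof}

\begin{remark}\label{sharp}
Condition \eqref{faithful} is not written in the arXiv version of
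\cite{LMP}, where points $y$ are treated as morphisms $\varphi_y$. It
cannot be omitted, as one sees by taking $X$ to be a point and $\dim Y>0$.
In fact it follows from conclusion (i): if $\varphi_y=\varphi_{y'}$, then
$A$ does not separate $y$ and $y'$, so neither does $k[Y]^G$, and
$y'\in G\cdot y$. Thus Theorem~\ref{main} covers every case in which its
conclusion is true. Nor can the grading be dropped from (iii): take $G$
trivial, $Z$ a point, and $\varphi$ the inclusion of
${\bf A}^1\setminus\{0\}$ in ${\bf A}^1$.
\end{remark}

\begin{remark}
The proof of Corollary~\ref{cor} is valid in every characteristic. The only
point to check is the separability of $E/K$. It holds because $x_{ij}$ is a
root of $\prod_{x\in G\cdot x_{ij}}(t-x)$, which has distinct roots and
whose coefficients, being invariants of the single vector $v_j$, lie in
$A$.
\end{remark}

\section{\bf Polarization index}

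\subsection{}
Let $G$ again be reductive. The \emph{polarization index} $\pind(V)$ is the
supremum of the $n$ for which $k[V^{\oplus n}]^G$ is integral over
$\pol_nk[V]^G$. It is at least $1$, and it is infinite for finite $G$ by
Corollary~\ref{cor}.

For a $G$-module $W$, let $\N_W$ be the zero set of $k[W]^G_+$. For a
homomorphism $\gamma\colon{\bf G}_m\to G$, let $W(\gamma)$ be the sum of
the weight spaces of $\gamma$ of positive weight. We use two classical
theorems, see \cite{Hi}, \cite{PV}. By Hilbert's criterion, $k[W]^G$ is
integral over a graded subalgebra $S$ if and only if the zero set of $S_+$
is $\N_W$. By the Hilbert--Mumford theorem, $\N_W=\bigcup_\gamma W(\gamma)$.
The following reduction, with its proof, is that of \cite{LMP} and
\cite{KW}.

\begin{lemma}\label{reduction}
The algebra $k[V^{\oplus n}]^G$ is integral over $\pol_nk[V]^G$ if and only
if every linear subspace $L\subseteq\N_V$ with $\dim L\leqslant n$ lies in
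some $V(\gamma)$.
\end{lemma}

\begin{proof}
The polarizations of $k[V]^G_+$ vanish at $(v_1,\ldots,v_n)$ exactly when
$\langle v_1,\ldots,v_n\rangle\subseteq\N_V$. On the other hand,
$\N_{V^{\oplus n}}=\bigcup_\gamma V(\gamma)^{\oplus n}$. Apply Hilbert's
criterion.
\end{proof}

For a torus there are only finitely many subspaces $V(\gamma)$. So every
linear subspace of $\N_V$ lies in one of them, and $\pind(V)=\infty$.

\subsection{}
Let $G={\bf SL}_2$ and $V=R_{d_1}\oplus\ldots\oplus R_{d_m}$, where $R_d$
is the module of forms of degree $d$ in $x$ and $y$. For $p\in{\bf P}^1$,
let $V_p$ consist of the $(f_1,\ldots,f_m)$ such that each $f_i$ vanishes
at $p$ to order greater than $d_i/2$. The $V_p$ are precisely the
$V(\gamma)$ with $\gamma$ nontrivial, so $\N_V=\bigcup_pV_p$.

\begin{theorem}[\cite{LMP}, \cite{KW}]\label{sl2}
If some $d_i$ equals $1$, then $\pind(V)=1$. Otherwise every linear
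subspace of $\N_V$ lies in some $V_p$, and $\pind(V)=\infty$.
\end{theorem}

\begin{proof}
A summand $R_1$ is a plane in $\N_V$ that lies in no $V_p$. With
Lemma~\ref{reduction}, this proves the first claim.

Suppose that no $d_i$ equals $1$, and let $L\subseteq\N_V$ be a nonzero
linear subspace. Take $0\neq v\in L$, say $v\in V_p$. Suppose that some
$w\in L$ is not in $V_p$, so that $w\in V_q$ with $q\neq p$. Moving $L$ by
$G$, we may assume that $p=\{x=0\}$ and $q=\{y=0\}$. Let $\gamma(t)$ act by
$x\mapsto tx$, $y\mapsto t^{-1}y$. Then $V_p$ and $V_q$ are the sums of the
positive and of the negative weight spaces of $\gamma$. Let $v_a$ and $w_b$
be the nonzero components of lowest weight of $v$ and $w$, of weights
$a>0>b$. Since $\N_V$ is closed and $G$-stable, it contains
\[
\lim_{t\to0}\gamma(t)\cdot(t^{-a}v+t^{-b}w)=v_a+w_b .
\]
This vector is in neither $V_p$ nor $V_q$, so it lies in $V_r$ for a third
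point $r$. Any nonzero form $f_i$ in it has degree $d_i\geqslant2$, hence a
multiple root at $r$. But $f_i$ has at most two monomials, so its roots
other than $p$ and $q$ are simple. This contradiction shows that
$L\subseteq V_p$, and Lemma~\ref{reduction} applies.
\end{proof}

Now let $G$ be connected and semisimple, acting on its Lie algebra $\g$.
Then $\N_\g$ is the set of nilpotent elements, see \cite{PV}.

\begin{theorem}[\cite{LMP}]
If $\g$ is a direct sum of copies of $\mathfrak{sl}_2$, then
$\pind(\g)=\infty$, and every linear subspace of $\N_\g$ lies in the
nilradical of a Borel subalgebra. Otherwise $\pind(\g)=1$, and $\N_\g$
contains a plane that lies in no such nilradical.
\end{theorem}

\begin{proof}
In the first case, apply Theorem~\ref{sl2} to the projection of the
subspace to each summand $\mathfrak{sl}_2\cong R_2$, and take the product
of the resulting one-parameter subgroups.

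In the second case, $\g$ has a simple ideal $\s$ of rank at least $2$.
Grade it by the height of roots: $\s=\bigoplus_{|j|\leqslant m}\s_j$, where
$\s_0$ is a Cartan subalgebra and $m\geqslant2$ is the height of the
highest root. Let $e\in\s_1$ be the sum of the simple root vectors, let
$0\neq\xi\in\s_{-m}$, and put
\[
e':=[\xi,e]\in\s_{1-m},\qquad L:=\langle e,e'\rangle .
\]
We have $[\xi,e']\in\s_{1-2m}=0$. Hence $e+ce'=\exp(c\ad\xi)\,e$ is
nilpotent for all $c\in k$. So is $e'$, and therefore $L\subseteq\N_\g$.

The element $e$ belongs to the principal $\mathfrak{sl}_2$-triple, whose
semisimple element acts on $\s_j$ by $2j$, \cite{Ko}. Hence $(\ad e)^m$ is
injective on $\s_{-m}$, and
\[
0\neq(\ad e)^m\xi=-(\ad e)^{m-1}e'\in\s_0 .
\]
Thus $\dim L=2$, and the subalgebra generated by $L$ contains a nonzero
semisimple element. But each $\g(\gamma)$, like the nilradical of each
Borel subalgebra, is a subalgebra consisting of nilpotent elements. So none
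of them contains $L$, and $\pind(\g)=1$ by Lemma~\ref{reduction}.
\end{proof}

\begin{example}
For $\g=\mathfrak{so}_5$, with simple roots $\alpha_1,\alpha_2$ and root
vectors $X_\alpha$, the construction gives
$L=\langle X_{\alpha_1}+X_{\alpha_2},\,X_{-\alpha_1-\alpha_2}\rangle$. In
\cite{LMP} the existence of such a plane was deduced from a count of
transcendence degrees.
\end{example}

\end{document}
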